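\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\title[Covering translation groups of end sums]{Covering translation groups of end sums of Whitehead manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\inte}{\mathit{int}\,}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{abstract}
Myers proved that a strong end sum of eventually end-irreducible Whitehead
manifolds along a locally finite tree covers only 3-manifolds with free
fundamental group. We extend this theorem to ``tight'' end sums along
arbitrary countable trees. These include all strong end sums of Whitehead
manifolds and all end sums of $\R^2$-irreducible ones, however the rays are
chosen. When the summands are eventually end-irreducible, each group of
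covering translations is the free product of a free group and stabilizers of
certain infinite subtrees called clusters. If all clusters are finite the
group is free, and for a locally finite tree this needs only one eventually
end-irreducible summand. The condition on clusters cannot be dropped: a single
tight end sum, along any prescribed infinite tree, covers 3-manifolds
realizing every finitely generated fundamental group of an orientable,
aspherical, open 3-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $W$ is a \textbf{Whitehead manifold}, that is, an irreducible,
contractible, open 3-manifold other than $\R^3$. By Perelman's geometrization
theorem \cite{MT}, $W$ covers no closed 3-manifold. It may still cover open
ones, and one would like to read off from $W$ which groups of covering
translations occur. Myers \cite{My1} showed that only the trivial group occurs
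when $W$ has genus one, and Wright \cite{Wr} obtained the same conclusion for
all eventually end-irreducible $W$. Tinsley and Wright \cite{TW} studied
infinite end sums of genus one manifolds and found some which cover nothing
else and some which are infinite cyclic covering spaces. After treating sums
along a line in \cite{My2}, Myers proved in Theorem 3.1 of \cite{My3} that the
group must be free if $W$ is an end sum such that the sum is strong, the tree
is locally finite, and every summand is an eventually end-irreducible
Whitehead manifold. He later showed that covering translations act freely on
the isotopy classes of end reductions of any $W$, and used this to construct
$\R^2$-irreducible examples which admit only cyclic groups \cite{My6,My7}.
As far as we know, the theorem of \cite{My3} has remained the most general
criterion for an end sum to admit only free groups.

This paper weakens all three hypotheses of that theorem. We call an end sum
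``tight'' if compact subsets of the summands can be pushed off every proper
plane. Strong sums are tight, and so is every end sum of $\R^2$-irreducible
Whitehead manifolds. In particular the sums of \cite{TW}, to which \cite{My3}
does not apply, are tight. The tree of a tight sum is divided into subtrees
called ``clusters.'' We show that if the summands are eventually
end-irreducible, then every group of covering translations is the free product
of a free group and stabilizers of infinite clusters. The tree need not be
locally finite. If the clusters are finite the group is free, and then
eventual end-irreducibility is needed only at one vertex and at the vertices
of infinite valence (Theorem 3.1). In a strong sum each cluster is a single
edge, so this contains the theorem of \cite{My3}. In general two edges at a
vertex lie in the same cluster only if their rays are properly homotopic.
Thus, for example, an end sum of genus one Whitehead manifolds along any
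countable tree covers only 3-manifolds with free fundamental group, provided
that no two rays in the same summand are properly homotopic (Corollary 4.4).

There are manifolds satisfying these hypotheses which cover 3-manifolds with
non-abelian free fundamental group and are not strong end sums of Whitehead
manifolds in any way. On the other hand, an infinite cluster can remove every
restriction on finitely generated, orientation preserving groups. We exhibit
one manifold which is an end sum of copies of Whitehead's example along every
infinite tree, and which admits every such group that any Whitehead manifold
admits (Theorem 5.1).

The argument of \cite{My3} rests on the fact that a strong sum has no
non-trivial planes besides the summing planes. A tight sum may have many
others, and homeomorphisms need not act on the given tree. We record instead
how each plane partitions the set of summands, and recover from these
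partitions a different tree which is a topological invariant. Its construction
resembles that of the tree of cylinders of Guirardel and Levitt \cite{GL}.
The proof that an eventually end-irreducible summand has trivial stabilizer is
not new. It is the orbit and ratchet argument of \cite{Wr}, as developed in
\cite{TW}, \cite{My3}, and \cite{My6}. Proposition 4.2 is a variant of the
result in Section 6 of \cite{My6} that $\R^2$-irreducible end reductions can
be isotoped off planes. We prove both in the form needed here.

Some summand must be restricted, since Theorem 2 of \cite{My5} gives
$\R^2$-irreducible Whitehead manifolds, hence tight sums with one summand,
which cover 3-manifolds with closed surface groups. We do not know what
happens for end sums which are not tight.

\section{Background Material}

We use \cite{He} as a general reference and work in the PL category. This is
no restriction, since by Moise's theorems a group of covering translations of
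a 3-manifold is conjugate to a PL one. A map is \textbf{proper} if preimages
of compact sets are compact. A \textbf{ray} is a proper map of $[0,\infty)$.
A \textbf{plane} or \textbf{halfspace} is a properly embedded copy of $\R^2$
or $\R^2\times[0,\infty)$. A plane is \textbf{trivial} if it bounds a
halfspace, and an irreducible open 3-manifold is
\textbf{$\R^2$-irreducible} if all its planes are trivial.

Throughout, $W$ is an irreducible, contractible, open 3-manifold. A plane $P$
splits $W$ into two submanifolds with common boundary $P$, its
\textbf{sides}. By the van Kampen and Mayer--Vietoris theorems each side $Y$
is contractible, so it deformation retracts to $P$. It has one end, because
$H^1_c(Y)\cong H_2(Y,P)=0$.

We say that $W$ is \textbf{end-irreducible rel} a compact set $J$ if for each
compact $K\supseteq J$ there is a compact $L\supseteq K$ such that loops in
$W-L$ which are null-homotopic in $W-J$ are null-homotopic in $W-K$. This
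property survives enlarging $J$. If it holds for some $J$, then $W$ is
\textbf{eventually end-irreducible}; see Section 2 of \cite{My3} for the
equivalent definition by exhaustions. A Whitehead manifold has
\textbf{genus one} if it is a monotone union of solid tori. Such a manifold is
eventually end-irreducible \cite{Wr} and $\R^2$-irreducible (see Section 2 of
\cite{My7}).

A group of covering translations of $W$ is torsion-free, since $W$ is
contractible and finite dimensional. We need one further fact about it.

\begin{prop}[Orbit Lemma (Wright)] Let $g\neq 1$ be a covering translation of
$W$, and let $B$ and $Q$ be compact subsets of $W$. Then there is a compact
$C\supseteq B$ such that each loop in $W-C$ is homotopic in $W-B$ to a loop
missing $g^n(Q)$ for all $n\in\mathbf{Z}$. \end{prop}

\noindent\textbf{Proof:} See Lemma 4.1 of \cite{Wr} or Proposition 3.2 of
\cite{My3}. $\Box$

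\bigskip

A \textbf{push} is a homeomorphism with compact support. For a compact set $K$
and a 3-dimensional submanifold $N$ we write $K\prec N$ if some push carries
$K$ into $\inte N$. A closed set $A\subseteq W$ is \textbf{$K$-trivial} if
there is a compact $C\supseteq K$ such that every loop in $A-C$ is
null-homotopic in $W-K$. This property is unchanged if $K$ is moved by a push,
since loops outside the support are fixed. It is also unchanged if $A$ is
moved by an ambient isotopy, since the points whose tracks meet $K$ form a
compact set. A halfspace is $K$-trivial for every $K$.

We call $K$ \textbf{essential} if $W$ is not $K$-trivial. A compact set
containing an essential set is essential, and a set lying in a 3-ball is not.
By the theorem of Edwards \cite{Ed} and Wall \cite{Wl}, if $W$ has no
essential compact subset then it is homeomorphic to $\R^3$.

\begin{lem} Let $K$ be a compact, connected subset of $W$, and let $P$ be a
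plane with sides $X$ and $Y$.
\begin{enumerate}
\item If $K\prec X$, then $Y$ is $K$-trivial.
\item $K$ can be pushed off $P$ if and only if $P$ is $K$-trivial.
\item If $K$ is essential, then $X$ and $Y$ are not both $K$-trivial.
\end{enumerate}
Hence an essential $K$ which can be pushed off $P$ can be pushed into exactly
one side, and $K\prec X$ if and only if $Y$ is $K$-trivial. \end{lem}

\noindent\textbf{Proof:} (1) We may assume that $K$ misses $Y$, which is
simply connected.

(2) Necessity follows from (1). Suppose $P$ is $K$-trivial. Choose a disk
$D\subseteq P$ with $K\cap P\subseteq\inte D$ whose boundary bounds a singular
disk in $W-K$. Choose a larger disk $D'\subseteq P$ whose interior contains
$D$ and all points where this singular disk meets $P$. Adjoining the annulus
$D'-\inte D$ gives a singular disk in $W-K$ which is non-singular near its
boundary and meets $P-\inte D'$ only in $\partial D'$. By Dehn's lemma there
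is an embedded disk $D''$ with these properties. Then $P'=(P-D')\cup D''$ is a
plane which misses $K$. Since $W$ is irreducible, the usual innermost disk
argument applied to $D'$ and $D''$ gives a push carrying $P'$ to $P$. It
carries $K$ off $P$.

(3) Suppose the compact set $C$ shows that both sides are $K$-trivial. Enlarge
it so that $C\cap P$ is a disk. Then $P-C$ is connected, so each loop in $W-C$
is homotopic there to a product of loops lying in $X-C$ or in $Y-C$. Thus $W$
is $K$-trivial. $\Box$

\bigskip

Now let $\Gamma$ be a countable tree with vertex set $I$. For each $i\in I$
take an oriented Whitehead manifold $W_i$. For each edge $e$ at $i$ take an
embedded ray $r_{i,e}$ in $W_i$, these rays being disjoint and forming a
locally finite family. Let the $H_{i,e}$ be disjoint regular neighborhoods of
the rays, which are halfspaces, and let $V_i$ be the closure of the complement
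of their union. For each edge $e$ with endpoints $i$ and $j$, glue
$\partial H_{i,e}\subseteq V_i$ to $\partial H_{j,e}\subseteq V_j$ by an
orientation reversing homeomorphism. The result is an irreducible,
contractible, open 3-manifold $W$, called an \textbf{end sum} of the $W_i$
along $\Gamma$ \cite{My4}. The image $E_e$ of the glued planes is a
\textbf{summing plane}. We write $Y_{i,e}$ for its side which does not contain
$V_i$, and we identify $H_{i,e}$ with $E_e\times[0,\infty)$. Note that
$\inte V_i$ is homeomorphic to $W_i$, and that each compact subset of $W_i$
can be pushed in $W_i$ into $\inte V_i$.

\begin{lem} There is a proper map $\rho_i:W\to W_i$ which is the identity on
$V_i$ and carries each $Y_{i,e}$ into $H_{i,e}$. For each compact
$K\subseteq\inte V_i$ the following hold.
\begin{enumerate}
\item A loop $\gamma$ in $W-K$ is null-homotopic in $W-K$ if and only if
$\rho_i\gamma$ is null-homotopic in $W_i-K$.
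\item If $K$ is essential in $W_i$, then it is essential in $W$.
\end{enumerate} \end{lem}

\noindent\textbf{Proof:} Deformation retract each $Y_{i,e}$ to $E_e$ to get a
retraction $q:W\to V_i$. Choose a proper function $\lambda:W\to[0,\infty)$,
and for $y\in Y_{i,e}$ put
\[\rho_i(y)=\bigl(q(y),\,|\lambda(y)-\lambda(q(y))|\bigr).\]
If $\rho_i(y)$ stays in a compact set, then so does $q(y)$, and therefore
$\lambda(y)$ is bounded. So $\rho_i$ is proper.

(1) Necessity holds because $\rho_i^{-1}(K)=K$. Let $\pi:W_i\to V_i$ project
each $H_{i,e}$ to $E_e$. If $\rho_i\gamma$ is null-homotopic in $W_i-K$, then
$q\gamma=\pi\rho_i\gamma$ is null-homotopic in $V_i-K$. But $q\gamma$ is
homotopic to $\gamma$ in $W-K$.

(2) Suppose $C$ shows that $W$ is $K$-trivial. For each of the finitely many
edges $e$ at $i$ such that $C$ meets $E_e$, choose a disk $D_e\subseteq E_e$
containing $C\cap E_e$. Let $C'$ be the union of $C\cap V_i$ and the cylinders
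$D_e\times[0,1]\subseteq H_{i,e}$. Each $H_{i,e}-C'$ is simply connected and
each $E_e-C'$ is connected. So every loop in $W_i-C'$ is homotopic there to a
loop in $V_i-C'\subseteq W-C$, which by (1) is null-homotopic in $W_i-K$.
$\Box$

\bigskip

We may therefore fix, for each $i$, a compact, connected set
$J_i\subseteq\inte V_i$ which is essential in $W$. In particular $W$ is a
Whitehead manifold. When $W_i$ is eventually end-irreducible we take $J_i$ so
that $W_i$ is end-irreducible rel $J_i$.

\begin{lem} Let $K$ be a compact, connected subset of the end sum $W$ which
can be pushed off each summing plane separately. Then $K\prec V_i$ for some
$i$. If $K$ is essential, then $i$ is unique. \end{lem}

\noindent\textbf{Proof:} For a finite subtree $\Delta$ let $V_\Delta$ be the
union of the $V_i$ with $i\in\Delta$. Choose $\Delta$ minimal such that
$K\prec V_\Delta$, and push $K$ into $W'=\inte V_\Delta$. Suppose $\Delta$ has
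an edge $e$. By Lemma 2.2, $E_e$ is $K$-trivial in $W$. There is a retraction
of $W$ to $V_\Delta$ sending $W-V_\Delta$ into $\partial V_\Delta$, and
singular disks can be moved off $\partial V_\Delta$ along a collar. Hence
$E_e$ is $K$-trivial in the irreducible, contractible, open manifold $W'$.
Lemma 2.2 gives a push of $W'$ taking $K$ off $E_e$, and this extends by the
identity to $W$. As $K$ is connected, this contradicts minimality. Uniqueness
holds because an essential set cannot be pushed into both sides of a summing
plane. $\Box$

\bigskip

An end sum is \textbf{strong} if no summing plane is trivial, no two are
parallel, and each $V_i$ is strongly aplanar and anannular at $\infty$ in the
sense of Section 2 of \cite{My3}. We use only the following consequence, which
does not require local finiteness.

\begin{prop}[Myers] Every non-trivial plane in a strong end sum is ambient
isotopic to a summing plane. \end{prop}

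\noindent\textbf{Proof:} This is a case of Theorem 4.1 of \cite{My4}. $\Box$

\bigskip

We call an end sum \textbf{tight} if for each $i$, every compact subset of
$\inte V_i$ can be pushed off every plane in $W$. Suppose this is so, and let
$P$ be a plane. By Lemma 2.2 there is exactly one side $X$ of $P$ with
$J_i\prec X$. We say that $i$ \textbf{lies on} $X$. Then $K\prec X$ for every
compact $K\subseteq\inte V_i$, as one sees by enlarging $K$ to a connected set
containing $J_i$. By the last assertion of Lemma 2.2, an ambient isotopy of
$P$ does not change which vertices lie on which side.

Let $\sim_i$ be the equivalence relation on $I-\{i\}$ generated by the pairs
$j,k$ for which some plane has $i$ on one side and both $j$ and $k$ on the
other. Two edges at $i$ are \textbf{bundled at $i$} if their other endpoints
are $\sim_i$-equivalent. Being bundled at a common vertex generates an
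equivalence relation on the edges of $\Gamma$. The union of an equivalence
class is a subtree, which we call a \textbf{cluster}. The
\textbf{cluster tree} $T$ has a vertex for each $i\in I$, a vertex for each
cluster, and an edge joining $i$ to each cluster which contains it.

\begin{lem} $T$ is a tree. Distinct vertices $j,k\in I$ lie in a common
cluster if and only if $j\sim_i k$ for all $i\neq j,k$. If $\Gamma$ has an
edge, then the vertex sets of the clusters are the maximal subsets of $I$ in
which every pair has this property. \end{lem}

\noindent\textbf{Proof:} The clusters are subtrees which partition the edges
of $\Gamma$. So $T$ is connected, and an embedded cycle in $T$ would give a
closed edge path in $\Gamma$ without backtracking. Thus $T$ is a tree.

The summing planes show that vertices in the same component of $\Gamma-i$ are
$\sim_i$-equivalent. The interior of any edge $e$ lies in one such component,
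and so determines a $\sim_i$-class $[e]_i$. Suppose $e$ and $e'$ are bundled
at $v$. Then $[e]_i=[e']_i$: for $v=i$ this is the definition, and for
$v\neq i$ the two edges determine the same component. So $[e]_i$ is constant
on each cluster. If $j$ and $k$ lie in a cluster, then by considering edges of
that cluster at $j$ and at $k$ we get $j\sim_i k$ for $i\neq j,k$. Conversely,
if $j\sim_i k$ for all such $i$, then consecutive edges of the path from $j$
to $k$ are bundled. The last assertion follows because vertices which are
pairwise at distance two in a tree have exactly one common neighbor. $\Box$

\section{The General Result}

By an end of a tree we mean a class of infinite reduced edge paths, two paths
being equivalent if they share a tail.

\begin{thm} Let $W$ be a tight end sum of Whitehead manifolds $W_i$ along a
countable tree $\Gamma$, with cluster tree $T$. If $W$ covers a 3-manifold
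$M$, then $G=\pi_1(M)$ acts simplicially on $T$, preserving $I$, in such a way
that $i$ has trivial stabilizer whenever $W_i$ is eventually end-irreducible.
Hence
\begin{enumerate}
\item If every $W_i$ is eventually end-irreducible, then $G$ is the free
product of a free group and the stabilizers of suitably chosen infinite
clusters, one from each orbit.
\item Suppose that every cluster is finite, that at least one $W_i$ is
eventually end-irreducible, and that $W_i$ is eventually end-irreducible
whenever $i$ has infinite valence in $\Gamma$. Then $G$ acts freely on $T$ and
is a free group.
\item Under the hypotheses of (2), $G$ is cyclic if $\Gamma$ has countably
many ends, and $G$ is trivial if the number of ends is finite and not two.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} We begin by deriving (1)--(3) from the first
assertion. Since $I$ is preserved, no edge of $T$ is inverted.

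(1) Each edge of $T$ has an endpoint in $I$, so all edge stabilizers are
trivial. By the structure theorem for groups acting on trees \cite{Se}, $G$ is
the free product of a free group and one vertex stabilizer from each orbit.
The stabilizer of a cluster permutes the vertices of that cluster freely. If
the cluster is finite, the stabilizer is therefore finite, hence trivial.

(2) Let $x$ and $y$ be adjacent vertices of $T$, and suppose $y$ has trivial
stabilizer. If $x$ has finite valence, then $y$ has a finite orbit under the
stabilizer of $x$, so that stabilizer is finite, hence trivial. If $x$ has
infinite valence, then it is an element of $I$ of infinite valence in
$\Gamma$, so again its stabilizer is trivial. Starting from an eventually
end-irreducible summand, we find by induction on distance that all stabilizers
are trivial. A group acting freely on a tree is free \cite{Se}.

(3) One obtains $T$ from $\Gamma$ by replacing each cluster by the cone on its
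vertices. As the clusters are finite, this induces a bijection on ends. A tree
on which a free group of rank two acts freely has uncountably many ends. If
$G\neq 1$, then a non-trivial element translates along an axis, which has two
ends, and any other end has an infinite orbit under its powers.

The first assertion of the theorem is the content of the next two
propositions.

\begin{prop} Let $f:W\to W'$ be a homeomorphism between tight end sums of
Whitehead manifolds. There is a unique bijection $f_*:I\to I'$ such that
$f(J_i)\prec V'_{f_*(i)}$ for all $i$. It extends uniquely to an isomorphism
$T\to T'$ of cluster trees, and the assignment $f\mapsto f_*$ respects
composition. \end{prop}

\noindent\textbf{Proof:} Let $K$ be compact and connected, with
$J_i\subseteq K\subseteq\inte V_i$. Since $W$ is tight, $K$ can be pushed off
the preimage of each summing plane of $W'$. By Lemma 2.4, $f(K)\prec V'_j$ for
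some $j$. Then $f(J_i)\prec V'_j$, and as $f(J_i)$ is essential, this
determines $j$ independently of $K$. Put $f_*(i)=j$. We have shown that
\[f(K)\prec V'_{f_*(i)}\quad\mbox{for every compact }K\subseteq\inte V_i.
\tag{$*$}\]
Let $f':W'\to W''$ be another such homeomorphism, and let $\varphi$ be a push
with $\varphi f(J_i)\subseteq\inte V'_j$. By $(*)$ we have
$f'\varphi f(J_i)\prec V''_{f'_*(j)}$. Since $f'\varphi(f')^{-1}$ is a push,
$f'f(J_i)\prec V''_{f'_*(j)}$. Thus $(f'f)_*=f'_*f_*$. The identity induces
the identity, so $f_*$ is a bijection.

Now suppose $i$ lies on the side $X$ of a plane $P$, and $j=f_*(i)$ lies on
the side $X'$ of $f(P)$. The set $K'=\varphi f(J_i)$ is essential. We have
$K'\prec f(X)$ because $J_i\prec X$, and $K'\prec X'$ because
$K'\subseteq\inte V'_j$. By Lemma 2.2, $X'=f(X)$. Applying this to $f$ and
$f^{-1}$ shows that $f_*$ carries each relation $\sim_i$ to $\sim_{f_*(i)}$.
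By Lemma 2.6 it carries the vertex sets of the clusters of $\Gamma$ onto those
of $\Gamma'$, and so extends uniquely to $T$. $\Box$

\bigskip

In particular $G$ acts on $T$.

\begin{prop} If $W_i$ is eventually end-irreducible and $g\neq 1$ is a
covering translation of $W$, then $g_*(i)\neq i$. \end{prop}

\noindent\textbf{Proof:} Write $J=J_i$ and $\rho=\rho_i$. Suppose $g_*(i)=i$,
so that there is a push $\varphi$ with $K=\varphi g(J)\subseteq\inte V_i$.
Choose a compact $L\subseteq W_i$ containing $J\cup K$ such that loops in
$W_i-L$ which are null-homotopic in $W_i-J$ are null-homotopic in
$W_i-(J\cup K)$. Let $R$ be the union of $\rho^{-1}(L)$ and the support of
$\varphi$. It is compact and contains $J\cup g(J)$.

Let $\gamma$ be a loop in $W-R$ which is null-homotopic in $W-J$. Then
$\rho\gamma$ lies in $W_i-L$ and is null-homotopic in $W_i-J$, hence in
$W_i-K$. By Lemma 2.3, $\gamma$ is null-homotopic in $W-K$. Since
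$\varphi^{-1}$ fixes $\gamma$, it is null-homotopic in $W-g(J)$. Translating
by $g^n$, we see that a loop in $W-g^n(R)$ which is null-homotopic in
$W-g^n(J)$ is also null-homotopic in $W-g^{n+1}(J)$.

Now let $\gamma$ miss every $g^n(R)$. It bounds a singular disk in $W$, and
since $g$ has infinite order, this disk misses $g^{-m}(J)$ for some $m>0$.
Applying the last statement $m$ times shows that $\gamma$ is null-homotopic in
$W-J$. By the Orbit Lemma with $B=J$ and $Q=R$, every loop outside a certain
compact set is homotopic in $W-J$ to such a $\gamma$. So $W$ is $J$-trivial,
although $J$ is essential. This contradiction proves the proposition and
completes the proof of Theorem 3.1. $\Box$

\section{Recognition Criteria}

Tightness and clusters were defined using all the planes in $W$. We now show
how to control them in terms of the data of the sum.

\begin{prop} A strong end sum of Whitehead manifolds along a countable tree is
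tight, and each of its clusters is a single edge. \end{prop}

\noindent\textbf{Proof:} Let $K\subseteq\inte V_i$ be compact and connected.
Summing planes and trivial planes are $K$-trivial. By Proposition 2.5 every
plane is $K$-trivial, so the sum is tight by Lemma 2.2. A halfspace is
$J_i$-trivial for all $i$, so every vertex lies on the same side of a trivial
plane. Any other plane partitions $I$ as some summing plane does. Hence
$j\sim_i k$ only if $j$ and $k$ lie in the same component of $\Gamma-i$, and
no two distinct edges are bundled. $\Box$

\bigskip

Thus for a strong sum $T$ is the barycentric subdivision of $\Gamma$, and
Theorem 3.1 gives the action on $\Gamma$ found in \cite{My3}.

\begin{prop} Every end sum of $\R^2$-irreducible Whitehead manifolds is tight.
\end{prop}

\noindent\textbf{Proof:} Let $K\subseteq\inte V_i$ be compact and connected,
and let $P$ be a plane. By Lemma 2.2 we must show that $P$ is $K$-trivial. We
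may assume that $P$ is transverse to $\partial V_i$.

We claim that for each component $F$ of $P\cap V_i$ which meets $K$ there is a
disk $D_F\subseteq P$ containing $F\cap K$ whose boundary lies in $F-K$ and is
null-homotopic in $W-K$. This will suffice. There are only finitely many such
$F$, and the curves $\partial D_F$ are disjoint, so the maximal disks $D_F$
are disjoint and cover $P\cap K$. Replacing them by null-homotopies gives a
map $P\to W-K$ which agrees with the inclusion outside a compact set.

If $F$ is compact, let $D_F$ be bounded by its outermost boundary curve. This
curve lies in a summing plane, which misses $K$.

Suppose $F$ is not compact. Let $\widehat F$ be the union of $F$ and the disks
in $P$ bounded by the circles of $\partial F$. It is a connected subsurface of
$P$ bounded by lines, so it is simply connected. We cap off $F$ in $W_i$ as
follows. To each line $\ell$ of $\partial F$ in $E_e$ attach
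$\ell\times[0,\infty)\subseteq H_{i,e}$. To each circle of $\partial F$,
bounding a disk $D$ in $E_e$, attach
$(\partial D\times[0,h])\cup(D\times\{h\})$, where $h$ is the number of
circles of $\partial F$ in $D$. Since $h$ increases strictly along nested
circles, the caps are disjoint and form a locally finite family. The resulting
surface $P_F$ is homeomorphic, by a map fixing $F$, to $\widehat F$ with an
open collar attached. So it is a plane in $W_i$, and $P_F\cap K=F\cap K$.

Choose a disk $D_F\subseteq\widehat F$ with boundary in $\inte F$ and with
$F\cap K$ in its interior. Then $\partial D_F$ is homotopic in $P_F-K$ to
circles lying outside any given compact set. Since $P_F$ bounds a halfspace in
$W_i$, the curve $\partial D_F$ is null-homotopic in $W_i-K$. By Lemma 2.3 it
is null-homotopic in $W-K$. $\Box$

\begin{prop} In a tight end sum, if $e$ and $e'$ are bundled at $i$, then
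$r_{i,e}$ and $r_{i,e'}$ are properly homotopic in $W_i$. \end{prop}

\noindent\textbf{Proof:} Write $\rho=\rho_i$. For $j\neq i$ let $r(j)$ be the
ray in $W_i$ belonging to the first edge of the path from $i$ to $j$. Let $P$
be a plane with sides $X$ and $Y$ such that $i$ lies on $X$. By the definition
of $\sim_i$ it suffices to show that the rays $r(j)$, for $j$ lying on $Y$,
are all properly homotopic. We may assume that $P$ is transverse to the
summing planes.

We first show that any two rays $\alpha$ and $\beta$ in $Y$ have properly
homotopic images under $\rho$. Since $Y$ has one end, there are paths
$\delta_n$ in $Y$ from $\alpha(n)$ to $\beta(n)$ which leave every compact set
as $n\to\infty$. Let $\gamma_n$ be the loop formed by $\delta_n$,
$\delta_{n+1}$, and the segments of $\alpha$ and $\beta$ between them. Given a
compact $K\subseteq W_i$, choose a push $\psi$ of $W_i$ with
$\psi(K)\subseteq\inte V_i$. Then $\psi(K)\prec X$ in $W$, so $Y$ is
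$\psi(K)$-trivial. Thus for large $n$ the loop $\rho\gamma_n$ is
null-homotopic in $W_i-\psi(K)$ and misses the support of $\psi$, so it is
null-homotopic in $W_i-K$. We can therefore fill the loops $\rho\gamma_n$ by
singular disks which leave every compact set. These form a proper homotopy
from $\rho\alpha$ to $\rho\beta$.

Now let $j$ lie on $Y$, and let $r(j)=r_{i,e}$. It remains to find a ray in
$Y\cap Y_{i,e}$. Its image under $\rho$ will lie in the halfspace $H_{i,e}$,
and so will be properly homotopic to $r(j)$. Moving $P$ by a push changes $Y$
only within a compact set. We may thus assume that $J_j\subseteq\inte Y$, with
$P$ still transverse to $E_e$. Let $Z$ be the component of $Y\cap Y_{i,e}$
containing $J_j$. If $Z$ is not compact, then it contains a ray.

Suppose $Z$ is compact. Each component $F$ of $Z\cap E_e$ is a compact planar
surface in $Y$ with $F\cap P=\partial F$. The circles of $\partial F$ bound
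disks in $P$. Move the interiors of these disks into $X$, the outer disks
further than those they contain. Together with $F$ they then form an embedded
2-sphere $S_F$ which misses $J_j$. With $\mathbf{Z}/2$ coefficients,
$\partial Z+\sum_F S_F$ is a 2-cycle in $X$, so it bounds in
$X\subseteq W-J_j$. But $\partial Z$ does not bound in $W-J_j$, because a ray
starting on $J_j$ crosses it an odd number of times. Hence some $S_F$ does not
bound in $W-J_j$. The 3-ball bounded by $S_F$ then meets $J_j$, and so
contains it. This is impossible, since $J_j$ is essential. $\Box$

\bigskip

Call two edges at $i$ \textbf{homotopic at $i$} if their rays are properly
homotopic in $W_i$. As with bundling, this generates an equivalence relation
on the edges of $\Gamma$, whose classes we call \textbf{homotopy clusters}. By
Proposition 4.3 each cluster of a tight sum lies in a homotopy cluster.
Combining the three propositions with Theorem 3.1 gives the following.

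\begin{cor} Let $W$ be an end sum of Whitehead manifolds along a countable
tree $\Gamma$. Assume that at least one summand, and every summand at a vertex
of infinite valence, is eventually end-irreducible. Assume also that either
\begin{enumerate}
\item the sum is strong, or
\item the summands are $\R^2$-irreducible and every homotopy cluster is
finite.
\end{enumerate}
Then every 3-manifold covered by $W$ has free fundamental group. In particular
this holds for each end sum of genus one Whitehead manifolds in which no two
rays in the same summand are properly homotopic. $\Box$ \end{cor}

\section{Specific Examples}

\begin{thm} Let $U$ be an oriented Whitehead manifold of genus one.
\begin{enumerate}
\item There is an end sum $W$ of copies of $U$ which covers a 3-manifold whose
fundamental group is free of rank two, covers only 3-manifolds with free
fundamental group, and is not homeomorphic to any strong end sum of Whitehead
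manifolds.
\item There is a manifold $U^\infty$ which is a tight end sum of copies of $U$
along every countably infinite tree and has the following property. For each
compact, connected, orientable, irreducible 3-manifold $N$ with non-empty
boundary, $U^\infty$ covers an orientable 3-manifold with fundamental group
$\pi_1(N)$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof:} (1) By a theorem of Brin and Thickstun \cite{BT}, an
irreducible, contractible, open 3-manifold in which all rays are properly
homotopic is homeomorphic to $\R^3$. So $U$ contains two rays which are not
properly homotopic. By general position we may take them to be disjoint and
embedded, with disjoint regular neighborhoods $H$ and $H'$. Let $B$ be the
closure of $U-(H\cup H')$. Let $A$ be the exterior in $U$ of four disjoint
rays, two in $\inte H$ and two in $\inte H'$, so that $\partial H$ and
$\partial H'$ lie in $\inte A$.

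Attach two copies of $B$ to $A$ so that each joins a boundary plane of $A$ in
$H$ to one in $H'$. The resulting 3-manifold has fundamental group free of
rank two. Its universal covering space $W$ is an end sum of copies of $U$
along the barycentric subdivision of the 4-valent tree, and it is tight by
Proposition 4.2.

At a vertex corresponding to $A$ we may choose $J_i$ disjoint from $H\cup H'$.
The plane $\partial H$ then shows that the two edges with rays in $H$ are
bundled, and likewise for $H'$. By Proposition 4.3 there is no other bundling,
here or at the vertices corresponding to $B$. So every cluster has exactly
three vertices, and by Theorem 3.1 only free groups occur. In a strong sum
every cluster has two vertices. Propositions 4.1 and 3.2 now show that $W$ is
not homeomorphic to such a sum.

\medskip

(2) Let $\D=\{D_1,D_2,\dots\}$ be an infinite family of disjoint closed disks
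in the boundary $S^2$ of the unit ball $B^3$. Put
\[S(\D)=\inte B^3\cup\bigcup_n\inte D_n.\]
This is a 3-manifold bounded by planes. We first show that, up to orientation
preserving homeomorphism, it does not depend on $\D$. (For much more on
uniqueness statements of this kind see \cite{CKS}.)

Choose continuous functions $\delta_n:S^2\to[0,1/n]$, with $\delta_n$ positive
exactly on $\inte D_n$. Their sum $\delta$ is continuous. For $x\in S^2$ and
$0\leq s\leq 1$ the formula
\[sx\mapsto\frac{s}{1-s+s\delta(x)}\,x\]
defines a homeomorphism from $S(\D)$ onto
$R_\delta=\{tx: x\in S^2,\ t\geq 0,\ t\delta(x)\leq 1\}$. Given a second
family $\D'$, choose orientation preserving homeomorphisms
$\theta_n:D_n\to D_n'$. Let $\delta_n'$ be $\delta_n\theta_n^{-1}$ extended by
zero, and let $\delta'=\sum\delta'_n$. There is an isotopy $\varphi_t$ of
$S^2$, $t\geq 0$, with $\varphi_0$ the identity and
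$\varphi_t|D_n=\theta_n$ for $t\geq n$. Indeed, for $t\in[n-1,n]$ one applies
the disk theorem in the connected surface $S^2-(D_1'\cup\dots\cup D'_{n-1})$.
Now $t\delta_n$ and $t\delta_n'$ can exceed $1$ only when $t>n$, and then
$\delta_n'\varphi_t=\delta_n$. So the homeomorphism $tx\mapsto t\varphi_t(x)$
of $\R^3$ carries $R_\delta$ onto $R_{\delta'}$, as required.

Let $V$ be the exterior of an embedded ray in $U$. Define $U^\infty$ by gluing
a copy of $V$ to each boundary plane of $S(\D)$ by an orientation reversing
homeomorphism. Any two such gluing maps are isotopic, so $U^\infty$ depends
neither on them nor on $\D$. We now make two different choices of $\D$.

Let $\Gamma$ be a countably infinite tree, and choose a root. Assign $S^2$ to
the root and a round disk to every other vertex, writing $B_v$ for the set
assigned to $v$. We can do this so that the disks of the children of $v$ are
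disjoint and lie in $\inte B_v$, so that they all miss a round disk
$D_v\subseteq\inte B_v$, and so that for each $\varepsilon>0$ only finitely
many $B_v$ have diameter greater than $\varepsilon$. Take $\D=\{D_v\}$. The
open flat disks spanning the circles $\partial B_v$ are disjoint planes in
$S(\D)$. They form a locally finite family, because their diameters tend to
zero and their boundary circles miss every $D_v$. They split $U^\infty$ into
pieces with dual tree $\Gamma$. The interior of the piece belonging to $v$ is
$\Omega_v\cup\inte D_v\cup V$, where $\Omega_v$ is an open convex subset of
$B^3$ with $D_v$ in its boundary. Since $\Omega_v\cup\inte D_v$ is
homeomorphic to $\R^2\times[0,\infty)$, this interior is a copy of $U$.
Attaching a halfspace to each boundary plane of the piece therefore gives a
copy of $U$, in which these halfspaces are regular neighborhoods of rays.
Hence $U^\infty$ is an end sum of copies of $U$ along $\Gamma$, and it is
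tight by Proposition 4.2.

Finally let $N$ be as in the statement. If $N$ is a 3-ball there is nothing to
prove. Otherwise $N$ is Haken and $\pi_1(N)$ is infinite. By Theorem 8.1 of
\cite{Wa} the universal covering space of $N$ is homeomorphic to $B^3$ minus a
closed subset of $S^2$. Choose a disk $D\subseteq\partial N$, and form an
orientable manifold $M$ by gluing $V$ to $\inte N\cup\inte D$ along $\inte D$.
Then $\pi_1(M)\cong\pi_1(N)$. The universal covering space of $M$ is $S(\D)$
with a copy of $V$ on each boundary plane, where $\D$ is the family of lifts
of $D$. This is $U^\infty$. $\Box$

\bigskip

By Scott's compact core theorem \cite{Sc} and the Poincar\'e conjecture
\cite{MT}, the groups $\pi_1(N)$ in (2) are exactly the finitely generated
fundamental groups of orientable, aspherical, open 3-manifolds. Since no
Whitehead manifold covers a closed 3-manifold, they include every finitely
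generated, orientation preserving group of covering translations of a
Whitehead manifold. That each of them acts on some Whitehead manifold was
observed in the introduction to \cite{My5}. The point of (2) is that one
manifold serves for all of them, and that it is a sum of genus one manifolds
along any infinite tree one likes. So for no infinite tree can the condition
on clusters in Theorem 3.1(2), or strength in the theorem of \cite{My3},
simply be omitted.

The effect of the rays is already visible when $\Gamma$ is a line. Gluing
together the two boundary planes of the manifold $B$ above and passing to the
universal covering space gives an end sum of copies of $U$ along a line. By
Proposition 4.3 and Theorem 3.1(3), it covers only 3-manifolds with cyclic
fundamental group. The manifold $U^\infty$ has the same summands and the same
tree, yet it covers 3-manifolds whose fundamental groups include all knot
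groups and all closed orientable surface groups.

\end{document}
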